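\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ba}{\bar{a}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\src}{\operatorname{src}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\EC}{\operatorname{EC}}
\newcommand{\Rf}{\mathrm{R}}
\newcommand{\fct}[2]{{}^{#1}#2}
\newcommand{\seq}[1]{\langle #1 \rangle}

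\title[Failure of eventual categoricity]{Failure of eventual categoricity in locally multipresentable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah's eventual categoricity conjecture is a theorem for universal classes. We show, under standard set-theoretic hypotheses, that it fails for $\mu$-universal classes, and hence for locally multipresentable categories. The P-ideal dichotomy yields an $\aleph_2$-universal class that is categorical in a large internal size $\lambda$ exactly when $\lambda$ has uncountable cofinality. A regular $\omega_1$-strongly compact cardinal $\kappa$ yields a $\kappa$-universal class with the same spectrum, and a second one in which categoricity eventually fails exactly at the successors of cardinals of countable cofinality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Shelah's eventual categoricity conjecture predicts that an abstract elementary class (AEC) with a unique model in one sufficiently large cardinality has a unique model in each sufficiently large cardinality. Vasey \cite{Vas17a, Vas17b} proved it for universal classes, and Hyttinen and Kangas \cite{HK18} went on to show that the large models of a categorical universal class are coordinatized by a vector space or by a trivial geometry. For arbitrary AECs, Shelah and Vasey \cite{SV24} derived the conjecture from a proper class of strongly compact cardinals, and a recent preprint \cite{Ope26} gives a proof in ZFC.

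Lieberman, Rosick\'y and Vasey \cite{LRV19a} identified universal classes with the locally $\aleph_0$-multipresentable categories of Diers \cite{Die80} in which every morphism is a monomorphism. Their theorem holds at every regular cardinal $\mu$, with $\mu$-universal classes on one side and locally $\mu$-multipresentable categories on the other. It is therefore natural to ask whether Vasey's theorem is really a theorem about locally multipresentable categories.

The question needs the right notion of size. Cardinality is known to behave badly in the presence of infinitary operations or quantifiers, as Hilbert spaces and Shelah's class of constructible models \cite{She} show. Following Beke and Rosick\'y \cite{BR12}, one uses \emph{internal size} instead, and then neither class is a counterexample \cite{LRV19b}. Eventual categoricity in internal size was posed for $\mu$-AECs in \cite[\S6]{BGL16} and \cite[Question 1.2]{LRV19b}, and is recorded as open in \cite{LRV20}. The $\mu$-universal classes form the most restrictive level of the hierarchy in \cite{LRV19a}, so they are where a positive answer is most to be expected.

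In this paper, we show that the answer is negative even there. We construct two classes.

\begin{enumerate}
\item The class $\K_1$ (Theorem \ref{main-1}) is $\aleph_2$-universal if the P-ideal dichotomy (PID) holds, and $\kappa$-universal if $\kappa$ is a regular $\omega_1$-strongly compact cardinal. It has amalgamation, and its large models have internal size equal to their cardinality. It is categorical in a large $\lambda$ if and only if $\cf(\lambda) > \aleph_0$.
\item The class $\K_2$ (Theorem \ref{main-2}) has a countable vocabulary, and is $\kappa$-universal if $\kappa$ is a regular $\omega_1$-strongly compact cardinal. It is categorical in a large internal size $\lambda$ if and only if $\rho^{\aleph_0} < \lambda$ for all $\rho < \lambda$. For a proper class of $\lambda$ it has the maximal number $2^\lambda$ of models.
\end{enumerate}

Thus strongly compact cardinals, which prove the conjecture for AECs, refute it for locally multipresentable categories. The proper forcing axiom implies PID, so it refutes the conjecture already at $\mu = \aleph_2$. Restricting to regular or to limit cardinals does not help: $\K_1$ is categorical in all large regular cardinals but fails at unboundedly many limits, while $\K_2$ is categorical in all large limits but fails at unboundedly many successors. These results do not conflict with the positive results announced by Esp\'indola \cite{Esp}, which concern categories with all directed colimits (see Remark \ref{no-colimits}). Both of our hypotheses have large cardinal strength, and we do not have a counterexample in ZFC alone.

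The main difficulty is closure under substructures, which forces \emph{every} set of $\lambda$ elements to generate the same model. In both classes, we arrange that a generator can be divided into fractions, and that enough whole generators absorb any fractions. This is a form of the Eilenberg swindle, as in \cite{Bas63}. Categoricity fails in size $\lambda$ when $\lambda$-many fractions need not add up to $\lambda$-many whole generators. In $\K_1$ this happens because the fractions may tend to zero. In $\K_2$ every fraction is a half, but there are many ways to halve a generator, and halves of different kinds do not fit together.

Several ingredients come from elsewhere. The operations of $\K_2$ are a parametrized form of those of J\'onsson and Tarski \cite{JT61}. We control them by a variant of the hyperfree orderings of projective planes \cite{Sie65, HP21}. The behavior of the halves was suggested by R{\o}rdam's infinite sums of projections that do not dominate a trivial projection \cite{Ror03}. Lemma \ref{ultra} is the argument of Makkai and Par\'e \cite[\S5.5]{MP89} on powerful images, as refined in \cite{BTR17}, and our use of PID is modeled on Todor\v{c}evi\'c's proof that it refutes square principles \cite{Tod00}.

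Only the basic vocabulary of accessible categories \cite{AR94} is needed. We write $\K$ for a class of structures, regarded as a category whose morphisms are the embeddings. The substructure generated by a set $A$ is $\seq{A}$, and $\gen(M)$ is the least cardinality of a set generating $M$. The set of $\omega$-sequences from $A$ is $\fct{\omega}{A}$. Countable sets may be finite, and structures may be empty.

\section{Universal classes and internal sizes}

\begin{defin}
Let $\mu$ be a regular cardinal, and fix a vocabulary whose symbols have arity less than $\mu$. A class of structures in this vocabulary is \emph{$\mu$-universal} if it is closed under isomorphisms, substructures, and unions of $\mu$-directed systems of substructures.
\end{defin}

The following lets us work entirely with classes of structures.

\begin{fact}[{\cite[5.9]{LRV19a}}]\label{equiv}
A category is equivalent to a $\mu$-universal class if and only if it is locally $\mu$-multipresentable and has only monomorphisms as morphisms.
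\end{fact}

The \emph{presentability rank} of an object is the least regular $\sigma$ for which it is $\sigma$-presentable. Its \emph{internal size} is $\lambda$ if the rank is $\lambda^+$, and is the rank itself if that is a limit cardinal. A category is \emph{categorical in internal size $\lambda$} if it has exactly one object of internal size $\lambda$, up to isomorphism. The next lemma is essentially \cite[5.7]{LRV19b}.

\begin{lem}\label{size}
Let $\K$ be $\mu$-universal and let $\lambda > \mu$. Then $M \in \K$ has internal size $\lambda$ if and only if $\gen(M) = \lambda$.
\end{lem}
\begin{proof}
Let $\sigma \ge \mu$ be regular, so that $\sigma$-directed colimits in $\K$ are unions. If $\gen(M) < \sigma$, an embedding of $M$ into a $\sigma$-directed union lands in one member, so $M$ is $\sigma$-presentable. Conversely, $M$ is the $\sigma$-directed union of the $\seq{A}$ with $|A| < \sigma$, and if $M$ is $\sigma$-presentable it must equal one of them. So the rank of $M$ is $\gen(M)^+$ if $\gen(M) \ge \mu$, and is at most $\mu$ otherwise.
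\end{proof}

An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter extends to a countably complete ultrafilter \cite{BM14}. Every strongly compact cardinal has this property. It passes to all larger cardinals, so there is no loss in taking $\kappa$ regular.

\begin{lem}\label{ultra}
Let $\kappa$ be regular and $\omega_1$-strongly compact. Let $\K$ be a class of structures, in a vocabulary with countable arities, that is closed under isomorphisms, substructures, and ultraproducts by countably complete ultrafilters. Then $\K$ is $\kappa$-universal.
\end{lem}
\begin{proof}
Let $M$ be the union of a $\kappa$-directed system $\seq{M_i : i \in I}$ in $\K$, whose members we may assume nonempty. The sets $\{j \in I \mid j \ge i\}$ generate a $\kappa$-complete filter. Extend it to a countably complete ultrafilter $\mathcal{U}$. Each countable subset of $M$ lies in $M_i$ for $\mathcal{U}$-almost all $i$, so the diagonal map embeds $M$ into $\prod_i M_i / \mathcal{U}$.
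\end{proof}

\section{A reflection principle}

The set theory needed for the first example can be isolated as follows.

\begin{defin}
Let $\cb$ be a family of countable subsets of a set $Z$. A \emph{gauge} for $\cb$ on $Y \subseteq Z$ is a function $f : Y \to \omega$ such that a countable $A \subseteq Y$ belongs to $\cb$ exactly when $f$ is bounded on $A$.

The principle $\Rf_\mu$ says: whenever $\cb$ has a gauge on every subset of $Z$ of size less than $\mu$, it has a gauge on $Z$.
\end{defin}

Recall that an ideal $\ci$ of countable subsets of a set $W$, containing all finite subsets, is a \emph{P-ideal} if any countably many of its members are contained modulo finite sets in a single member. PID states that for every P-ideal, either some uncountable subset of $W$ has all its countable subsets in $\ci$, or $W$ is a countable union of sets that contain no infinite member of $\ci$. It follows from the proper forcing axiom and, relative to a supercompact cardinal, it is consistent with the continuum hypothesis \cite{Tod00}.

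\begin{lem}\label{reflect} \
\begin{enumerate}
\item PID implies $\Rf_{\aleph_2}$.
\item If $\kappa$ is regular and $\omega_1$-strongly compact, then $\Rf_\kappa$ holds.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $\cb$ has a gauge on each set of size at most $\aleph_1$. Then $\cb$ is an ideal containing the finite sets. Given $\ca \subseteq \cb$ of size at most $\aleph_1$, take a gauge on $\bigcup \ca$ and let $g(A)$ be its supremum on $A$, for $A \in \ca$. A countable subfamily of $\ca$ has union in $\cb$ exactly when $g$ is bounded on it.

Let $\ci$ consist of the countable $\ca \subseteq \cb$ that have no infinite subfamily with union in $\cb$. For a countable subset of the domain of a function $g$ as above, membership in $\ci$ means that $g$ is finite-to-one on it. Hence $\ci$ is an ideal containing the finite sets. Given $\ca_n \in \ci$ for $n < \omega$, take $g$ on $\bigcup_n \ca_n$. Then $\bigcup_n \{A \in \ca_n \mid g(A) \ge n\}$ belongs to $\ci$ and almost contains each $\ca_n$. So $\ci$ is a P-ideal on $\cb$.

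The first alternative of PID is impossible, since $g$ has an infinite fiber on any family of size $\aleph_1$. So $\cb = \bigcup_n \cb_n$, where no $\cb_n$ contains an infinite member of $\ci$. Each countable subfamily of $\cb_n$ has union in $\cb$, since otherwise $g$ would be unbounded on it, and hence injective on an infinite part of it.

Let $f(z)$ be the least $n$ such that $z \in \bigcup \cb_n$. Then $f \le n$ on each member of $\cb_n$. Conversely, a countable set on which $f \le n$ is covered by countably many members of $\cb_0 \cup \dots \cup \cb_n$, and so belongs to $\cb$. Thus $f$ is a gauge on $Z$.

(2) Choose a gauge $f_Y$ for each $Y \in [Z]^{<\kappa}$. Let $\mathcal{U}$ be a countably complete ultrafilter on $[Z]^{<\kappa}$ containing each set $\{Y \mid z \in Y\}$. Let $f(z)$ be the value that $f_Y(z)$ takes for $\mathcal{U}$-almost all $Y$. On any countable set, $f$ agrees with some $f_Y$, so $f$ is a gauge.
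\end{proof}

\section{Failure at cardinals of countable cofinality}

A \emph{cell} is a standard Borel space with a nonatomic Borel measure of total mass in $(0,1]$. Every cell is isomorphic to an interval $[0,r]$ with Lebesgue measure, and a Borel injection between standard Borel spaces has Borel range and Borel inverse \cite[17.41, 15.2]{Kec95}.

A \emph{cell space} is a pair $(X,P)$, where $X$ is the disjoint union of a family $P$ of cells. We often omit $P$. A subset of $X$ is measurable if its trace on each cell is Borel, and its measure is the sum of the measures of the traces. A measurable subset is itself a cell space, whose cells are its non-null traces. We disregard null sets throughout this section. In particular, two sets \emph{meet} if their intersection has positive measure, and are \emph{disjoint} otherwise.

\begin{defin}
A \emph{chart} of a cell space $X$ is a measure-preserving Borel injection from a Borel subset of $[0,1]$ into a union of finitely many cells of $X$, taken modulo null sets. Let $n(t)$ be the number of cells met by the range of the chart $t$, and let $\Gamma$ be the set of charts of the single cell $[0,1]$. The structure $M(X)$ is the set of charts of $X$, equipped with:
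\begin{enumerate}
\item A constant $0$ for the empty chart.
\item For each $\gamma \in \Gamma$, the unary operation $t \mapsto t \circ \gamma$ (composition of partial maps).
\item An $\omega$-ary operation $\bigvee_i t_i$. Its value is the union of the $t_i$ if they have pairwise disjoint domains and pairwise disjoint ranges, and their ranges together meet only finitely many cells. Otherwise its value is $0$.
\item An $\omega$-ary relation $\Bd(t_0, t_1, \dots)$, which holds when $\sup_i n(t_i) < \infty$.
\end{enumerate}
We let $\K_1$ be the class of structures isomorphic to some $M(X)$.
\end{defin}

The domain of $t$ is the least $D$ with $t \circ \id_D = t$. The \emph{transition map} $s^{-1}t \in \Gamma$ is the largest $\gamma$ such that $\dom \gamma \subseteq \dom t$, $\ran \gamma \subseteq \dom s$, and $s \circ \gamma = t \circ \id_{\dom \gamma}$. Embeddings therefore preserve domains and transition maps. They also preserve disjointness of ranges, which says that $s^{-1}t$ is empty.

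\begin{lem}\label{sub}
Let $A \subseteq M(X)$, and let $U \subseteq X$ be the essential union, taken in each cell, of the ranges of the members of $A$. Then $\seq{A} = M(U)$. In particular, $\K_1$ is closed under substructures.
\end{lem}
\begin{proof}
Clearly $M(U)$ is a substructure containing $A$. If $t \in M(U)$, its range is covered by the ranges of countably many $s_i \in A$. Partition $\dom t$ into sets $D_i$ with $t[D_i] \subseteq \ran s_i$, and let $\gamma_i$ be the restriction of $s_i^{-1}t$ to $D_i$. Then $t = \bigvee_i s_i \circ \gamma_i$.
\end{proof}

Every cell is the range of a chart, and every chart meets finitely many cells. So if $X$ has $\lambda \ge \aleph_0$ cells, then $\gen(M(X)) = \lambda$ and $M(X)$ has cardinality $\lambda + 2^{\aleph_0}$.

The structure $M(X)$ remembers the cells only approximately. Call two partitions of a measure space into cells \emph{equivalent} if, for some $C < \omega$, each cell of either meets at most $C$ cells of the other.

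\begin{lem}\label{same}
Two partitions $P$ and $Q$ of $X$ into cells are equivalent if and only if $M(X,P) = M(X,Q)$.
\end{lem}
\begin{proof}
Equivalent partitions have the same charts, and their functions $n$ agree up to a factor $C$, so they give the same operations and relation. Conversely, suppose that they give the same structure. If a sequence of cells of one partition met unboundedly many cells of the other, charts onto these cells would satisfy $\Bd$ for one partition and not for the other.
\end{proof}

We can now compute the categoricity spectrum, in ZFC.

\begin{thm}\label{spec-1}
Let $\lambda$ be uncountable. Up to isomorphism, there is exactly one $M \in \K_1$ with $\gen(M) = \lambda$ if $\cf(\lambda) > \aleph_0$, and there are at least two if $\cf(\lambda) = \aleph_0$.
\end{thm}
\begin{proof}
Let $X^\lambda$ consist of $\lambda$ cells of measure $1$. Suppose that $\cf(\lambda) > \aleph_0$ and that $X$ has $\lambda$ cells. For some $N$, there are $\lambda$ cells of measure at least $1/N$. We can therefore arrange all the cells of $X$ into $\lambda$ sequences of length $\omega$, in such a way that every term of even index has measure at least $1/N$.

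Lay the cells of each sequence end to end along $[0,\infty)$, and cut this half-line into unit intervals. A cell meets at most two unit intervals. A unit interval meets at most $N+2$ cells of even index, hence at most $2N+5$ cells. So the partition of $X$ is equivalent to one into $\lambda$ cells of measure $1$, and $M(X) \cong M(X^\lambda)$ by Lemma \ref{same}.

Now let $\lambda = \sup_{k < \omega} \lambda_k$ with $\lambda_k < \lambda$, and let $X$ have $\lambda_k$ cells of measure $1/(k+1)$ for each $k$. Consider the following property, which is invariant under isomorphism:
\begin{quote}
There are $\lambda$ nonzero charts, with a common domain and pairwise disjoint ranges, such that every $\omega$-sequence of them satisfies $\Bd$.
\end{quote}
It holds in $M(X^\lambda)$. Suppose that it holds in $M(X)$, with a domain of measure $\varepsilon$. Then $n$ is bounded on these charts, say by $C$, so each of their ranges meets some cell in measure at least $\varepsilon/C$. Fewer than $\lambda$ cells are large enough for this, and each serves only finitely many of the charts. This is a contradiction.
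\end{proof}

It remains to show that $\K_1$ is closed under sufficiently directed unions. This amounts to gluing partitions that agree only up to equivalence, with no common bound on the constants.

\begin{thm}\label{glue}
Let $\mu \ge \aleph_2$ be regular and assume $\Rf_\mu$. Then $\K_1$ is closed under unions of $\mu$-directed systems of substructures.
\end{thm}
\begin{proof}
Let $M$ be such a union. By Lemma \ref{sub}, any set of fewer than $\mu$ elements of $M$ generates a member of $\K_1$. In particular, domains and transition maps make sense in $M$.

\smallskip
\noindent\underline{Step 1: a measure space.} Choose a maximal family $\seq{c_j : j \in J}$ of nonzero elements of $M$ such that $c_i^{-1}c_j$ is empty for $i \ne j$. Let $X_j$ be a copy of $\dom c_j$. For $S \subseteq J$, let $X_S$ be the disjoint union of the $X_j$ with $j \in S$, and put $X := X_J$.

For $t \in M$, the maps $c_j^{-1}t$ have pairwise disjoint domains, so only countably many are nonempty. Their domains cover $\dom t$, since otherwise a restriction of $t$ could be added to the family. Together they form a measure-preserving injection $\hat{t} : \dom t \to X$, and $t$ is the join of the elements $c_j \circ (c_j^{-1}t)$.

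For $|S| < \mu$, let $M_S := \seq{c_j : j \in S}$ be the substructure generated by these elements. By the previous paragraph and Lemma \ref{sub}, $M_S$ consists of the $t$ with $\ran \hat{t} \subseteq X_S$. Represent $M_S$ as $M(Y)$. By Lemma \ref{sub} again, the ranges of the $c_j$, $j \in S$, partition $Y$, so these charts identify $Y$ with $X_S$. We obtain a partition $P_S$ of $X_S$ into cells such that
$$t \mapsto \hat{t} \quad \text{is an isomorphism} \quad M_S \cong M(X_S, P_S).$$
Each $X_j$ meets finitely many cells of $P_S$. Each cell has finite measure, so it meets countably many $X_j$.

\smallskip
\noindent\underline{Step 2: uniform bounds.} Let $\cb$ consist of the empty set and the sets $\{t_i \mid i < \omega\} \subseteq M$ for which $\Bd(t_0, t_1, \dots)$ holds. On a set of size less than $\mu$, the function $n$, computed in a member of $\K_1$ containing that set, is a gauge for $\cb$. By $\Rf_\mu$ there is a gauge $f : M \to \omega$. Let $\cs_k$ be the family of measurable sets that are contained in $\ran \hat{t}$ for some $t$ with $f(t) \le k$. Whenever $|S| < \mu$:
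\begin{enumerate}
\item[(a)] There is a $k$ such that all cells of $P_S$ belong to $\cs_k$.
\item[(b)] For each $k$, there is a finite bound on the number of cells of $P_S$ met by a member of $\cs_k$.
\end{enumerate}
For (a), choose a chart onto each cell. Every countable set of these charts is in $\cb$, so $f$ is bounded on them. If (b) failed, there would be $t_i$ with $f(t_i) \le k$ such that the sets $X_S \cap \ran \hat{t}_i$ meet unboundedly many cells. Restrict $t_i$ to the preimage of $X_S$ under $\hat{t}_i$, obtaining $t_i' \in M_S$. The $t_i$ satisfy $\Bd$, and hence so do their restrictions $t_i'$, a contradiction.

For countable $S$, call a partition $Q$ of $X_S$ into cells \emph{$(k,C)$-good} if:
\begin{enumerate}
\item[(i)] Every cell of $Q$ belongs to $\cs_k$.
\item[(ii)] Every member of $\cs_k$ meets at most $C$ cells of $Q$.
\item[(iii)] For each $k'$, there is a finite bound on the number of cells of $Q$ met by a member of $\cs_{k'}$.
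\end{enumerate}
By (a) and (b), $P_S$ is $(k,C)$-good for some pair $(k,C)$, and any $(k,C)$-good partition of $X_S$ is equivalent to $P_S$. If $S_0 \subseteq S$, the trace on $X_{S_0}$ of a $(k,C)$-good partition of $X_S$ is $(k,C)$-good.

It follows that for a single pair $(k,C)$, every $X_S$ with $S$ countable has a $(k,C)$-good partition. Otherwise, choose a counterexample for each pair. Their union is a countable set for which no pair works. Fix this pair, write $\cs := \cs_k$, and say \emph{good} for $(k,C)$-good.

\smallskip
\noindent\underline{Step 3: countable blocks.} Let $\Omega_j$ be the Stone space of the measure algebra of $X_j$, and let $\Omega$ be the disjoint union of the $\Omega_j$. A measurable set $A \subseteq X$ determines a set $[A] \subseteq \Omega$, consisting for each $j$ of the ultrafilters in $\Omega_j$ that contain $A \cap X_j$. We claim that there is an equivalence relation $E$ on $\Omega$ such that:
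\begin{enumerate}
\item[($\alpha$)] Every finite set of pairwise equivalent points is contained in $[A]$ for some $A \in \cs$.
\item[($\beta$)] If $A \in \cs$, then among any $C+1$ points of $[A]$, two are equivalent.
\end{enumerate}
For finite $S$, a good partition of $X_S$ cuts each $X_j$ into finitely many pieces, so it partitions $\bigcup_{j \in S} \Omega_j$. By (i) and (ii), the resulting relation satisfies ($\alpha$) and ($\beta$) for these points. Each instance of the two conditions concerns finitely many points, so the claim follows by propositional compactness.

Each $X_j$ is a finite union of members of $\cs$, so by ($\beta$) each $\Omega_j$ intersects finitely many $E$-classes. Also, each $E$-class intersects only countably many $\Omega_j$. If not, choose a point of the class in $\Omega_j$ for each $j$ in a set $S$ of size $\aleph_1$. Since $\aleph_1 < \mu$, the partition $P_S$ is defined. Each of its cells meets countably many $X_j$, so the chosen points lie in infinitely many different cells. By ($\alpha$), members of $\cs$ then meet arbitrarily many cells of $P_S$, contradicting (b).

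Join $i, j \in J$ if some $E$-class intersects both $\Omega_i$ and $\Omega_j$. Every vertex of this graph has countable degree, so its connected components are countable. Call them \emph{blocks}. Points over different blocks are inequivalent, so by ($\beta$) a member of $\cs$ meets $X_B$ for at most $C$ blocks $B$.

\smallskip
\noindent\underline{Step 4: conclusion.} Choose a good partition of $X_B$ for each block $B$, and let $P$ be their union. Every cell of $P$ belongs to $\cs$, and every member of $\cs$ meets at most $C^2$ cells of $P$. So if $S$ is a countable union of blocks, the trace of $P$ on $X_S$ is equivalent to a good partition of $X_S$, and hence to $P_S$. By Lemma \ref{same}, $t \mapsto \hat{t}$ maps $M_S$ isomorphically onto the substructure $M(X_S)$ of $M(X,P)$. Every countable subset of $M$, or of $M(X,P)$, lies in one of these substructures. Therefore $M \cong M(X,P)$.
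\end{proof}

\begin{lem}\label{amalg}
The class $\K_1$ has amalgamation, joint embedding, and no maximal models.
\end{lem}
\begin{proof}
Disjoint unions of cell spaces give the last two properties. Let $f_\ell : M(X_0) \to M(X_\ell)$ be embeddings, for $\ell = 1,2$, and fix a chart $c_j$ onto each cell of $X_0$. The charts $f_\ell(c_j)$ have the same domains as the $c_j$, and pairwise disjoint ranges. So the maps $f_\ell(c_j) \circ c_j^{-1}$ identify $X_0$ with a subset of $X_\ell$. Every chart of $X_0$ is a join of charts $c_j \circ \gamma$, so $f_\ell$ becomes the inclusion.

By Lemmas \ref{sub} and \ref{same}, the partition of $X_0$ is equivalent to the trace of the partition of $X_\ell$. We may therefore assume that the cells of $X_0$ are cells of $X_\ell$. The disjoint union of $X_0$, $X_1 \setminus X_0$ and $X_2 \setminus X_0$ now gives an amalgam.
\end{proof}

We obtain the first main result.

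\begin{thm}\label{main-1}
Assume either that PID holds and $\mu = \aleph_2$, or that $\mu$ is a regular $\omega_1$-strongly compact cardinal. Then $\K_1$ is a $\mu$-universal class with amalgamation, joint embedding and no maximal models. For every $\lambda > \mu$, it is categorical in internal size $\lambda$ if and only if $\cf(\lambda) > \aleph_0$. For $\lambda > \mu + 2^{\aleph_0}$, the same holds with cardinality in place of internal size.
\end{thm}
\begin{proof}
The class is $\mu$-universal by Lemma \ref{reflect}, Lemma \ref{sub} and Theorem \ref{glue}. The rest follows from Lemma \ref{amalg}, Lemma \ref{size} and Theorem \ref{spec-1}.
\end{proof}

\begin{remark}\label{no-colimits}
The chain $\seq{M(k \times [0,1]) : k < \omega}$ has no colimit in $\K_1$. It has one cocone in which each $\{k\} \times [0,1]$ is a cell, and another in which $\{k\} \times [0,1]$ is cut into $k+1$ cells. The obvious charts onto these intervals satisfy $\Bd$ in the first cocone and not in the second, so no cocone maps to both.
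\end{remark}

\begin{remark}\label{square}
Some hypothesis is needed in Theorem \ref{glue}. Let $\theta = \aleph_1$, or let $\theta > \aleph_1$ be regular with $\square(\theta)$. Todor\v{c}evi\'c's function $\rho_2 : [\theta]^2 \to \omega$ has the following properties \cite{Tod07}. If $\beta < \beta'$, then $|\rho_2(\alpha,\beta) - \rho_2(\alpha,\beta')|$ is bounded for $\alpha < \beta$. If $A, B \subseteq \theta$ are unbounded, then $\rho_2(\alpha,\beta)$ is unbounded for $\alpha \in A$, $\beta \in B$, $\alpha < \beta$.

Partition $\beta \times [0,1]$ by cutting each $\{\alpha\} \times [0,1]$ into $2^{\rho_2(\alpha,\beta)}$ equal intervals. By the first property, the resulting structures form a chain of length $\theta$ in $\K_1$. If its union were in $\K_1$, the function $n$ of the union would be constant on the obvious charts onto $\{\alpha\} \times [0,1]$ for all $\alpha$ in some unbounded set $A$. Then each $\rho_2(\cdot,\beta)$ would be bounded on $A \cap \beta$, with the same bound for unboundedly many $\beta$. This contradicts the second property. So $\K_1$ is never $\aleph_1$-universal, and if $V = L$ it is not $\mu$-universal for any $\mu$.
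\end{remark}

\section{Failure at successor cardinals}

In the second example, a generator can be split in two, with one way of splitting for each $\omega$-sequence of parameters. The vocabulary has a unary predicate $G$, whose complement we call $T$, unary functions $b_n$ for $n < \omega$, a binary function $p$, and two $\omega$-ary functions $l$ and $r$.

\begin{defin}
A structure in this vocabulary is an \emph{algebra} if:
\begin{enumerate}
\item For $u \in T$, the sequence $b(u) := \seq{b_n(u) : n < \omega}$ lies in $\fct{\omega}{G}$. We call it the \emph{base} of $u$, and write $T_{\ba}$ for the set of elements with base $\ba$.
\item For each $\ba \in \fct{\omega}{G}$, the function $p$ restricts to a bijection $T_{\ba} \times T_{\ba} \to G$, with inverse $x \mapsto (l(x,\ba), r(x,\ba))$.
\item In all other cases, the functions return their first argument.
\end{enumerate}
A \emph{link} is a pair $(u,v)$ of elements of $T$ with the same base. Its \emph{parts} are $u$ and $v$, and its \emph{top} is $p(u,v)$.
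\end{defin}

We keep only those algebras that can be built freely, in the following sense.

\begin{defin}
Suppose that each link of an algebra is declared \emph{up} or \emph{down}. An up link \emph{produces} its top, and a down link \emph{produces} both its parts. Write $y \prec z$ in each of the following cases: $z \in T$ and $y$ is an entry of $b(z)$; $z$ is the top of an up link with part $y$; $z$ is a part of a down link with top $y$. The declaration is an \emph{orientation} if:
\begin{enumerate}
\item[(O1)] The two parts of a down link are distinct.
\item[(O2)] No element is produced by two different links.
\item[(O3)] The relation $\prec$ is well-founded.
\end{enumerate}
A \emph{source} is an element not produced by any link. We let $\K_2$ be the class of algebras that admit an orientation.
\end{defin}

The orientation is not part of the structure, and the proofs below consist in changing it.

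\begin{lem}\label{univ-2}
If $\kappa$ is regular and $\omega_1$-strongly compact, then $\K_2$ is $\kappa$-universal.
\end{lem}
\begin{proof}
A substructure of an algebra is an algebra, and an orientation restricts to an orientation of it. Algebras with an orientation are axiomatized in $\Ll_{\omega_1,\omega_1}$, using one more binary relation. By \L o\'s's theorem for this logic, $\K_2$ is closed under ultraproducts by countably complete ultrafilters. Apply Lemma \ref{ultra}.
\end{proof}

The lemmas that follow are theorems of ZFC. Fix an oriented algebra. By (O2), each element has countably many $\prec$-predecessors, so its $\prec$-rank is countable. Let $\src(z)$ be the countable set of sources that can be reached from $z$ in zero or more downward $\prec$-steps. A set $I$ of sources is \emph{closed} if $\src(s) \subseteq I$ for all $s \in I$. Each $\src(z)$ is closed, and so is any union of closed sets.

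\begin{lem}\label{closed}
Let $M$ be an oriented algebra. If $I$ is closed, then $\seq{I} = \{z \mid \src(z) \subseteq I\}$. In particular, $\seq{I}$ is $\prec$-downward closed, and the sources generate $M$. If either $\gen(M)$ or the number of sources is uncountable, then the two are equal.
\end{lem}
\begin{proof}
Let $A$ be the set on the right. It is downward closed and contains $I$. An element that is not a source is obtained by applying $p$, $l$ or $r$ to its predecessors, so $A \subseteq \seq{I}$ by induction.

To see that $A$ is a substructure, note first that it is closed under the $b_n$. Now consider a link $(u,v)$ with top $x$ and base $\ba$. Suppose that $u, v \in A$. Either $x \prec u$, or $x$ is produced by this link and has only $u$ and $v$ as predecessors. In both cases $x \in A$. Suppose instead that $x$ and the entries of $\ba$ lie in $A$. Either $u, v \prec x$, or $u$ and $v$ are produced by this link and all their predecessors lie in $A$. In both cases $u, v \in A$.

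Finally, if $Y$ generates $M$, then the closed set $\bigcup_{y \in Y} \src(y)$ generates $M$, and so contains every source.
\end{proof}

\begin{lem}\label{exist}
For every cardinal $\rho$ there is an oriented algebra $F(\rho)$ with exactly $\rho$ sources, all in $G$, and it is unique up to isomorphism of algebras. For every set $\ca$ of $\omega$-sequences from the $G$-part of $F(\rho)$, there is an oriented extension $F(\rho,\ca)$ whose sources are those of $F(\rho)$ together with one element $t_{\ba} \in T_{\ba}$ for each $\ba \in \ca$.
\end{lem}
\begin{proof}
Start with $\rho$ elements of $G$ or, for the second statement, with $F(\rho)$ and new elements $t_{\ba}$. Repeat the following $\omega_1$ times, taking unions at limits. For each pair with a common base that has no top yet, add a new top and declare the link up. For each $x \in G$ and $\ba \in \fct{\omega}{G}$ such that $x$ is not yet the top of a link with base $\ba$, add two new elements of $T_{\ba}$ with top $x$, and declare the link down. Every $\omega$-sequence appears at some stage, so the result is an algebra. Each added element is produced exactly once, from elements of earlier stages, so we have an orientation.

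For uniqueness, let $M$ be oriented with all sources in $G$, and let $h$ map these sources to the $G$-part of an algebra $N$. Extend $h$ by recursion on $\prec$. Send the top of an up link $(u,v)$ to $p(h(u),h(v))$. Send the parts of a down link with top $x$ and base $\ba$ to $l(h(x),h(\ba))$ and $r(h(x),h(\ba))$. This is unambiguous by (O1) and (O2). It gives a map preserving $G$, $T$, bases, and the tops of links, and is the only such extension of $h$. A bijection between the sources of two such algebras therefore extends to mutually inverse maps of this kind, which are isomorphisms.
\end{proof}

Call an orientation \emph{reduced} if distinct sources in $T$ have distinct bases. The orientation of $F(\rho,\ca)$ is reduced. The next lemma combines halves of the same kind, and counts what is left.

\begin{lem}\label{reduce}
Every $M \in \K_2$ has a reduced orientation. If a reduced orientation has $\rho$ sources in $G$, then $M$ has cardinality at most $(\rho+2)^{\aleph_0}$.
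\end{lem}
\begin{proof}
Take any orientation. For each $\ba$, group the sources in $T_{\ba}$ into disjoint pairs of distinct elements, leaving at most one over. Each pair $(u,v)$ is an up link, since $u$ is a source. Turn all these links down. Then (O1) and (O2) still hold, and each $p(u,v)$ becomes a source in $G$, hence $\prec$-minimal. The only new instances of $\prec$ are $p(u,v) \prec u$ and $p(u,v) \prec v$, so (O3) holds too. The new orientation is reduced.

Now let $\nu := (\rho+2)^{\aleph_0}$. In a reduced orientation, an element that is not a source in $G$ is one of the following: the top of a link, determined by two predecessors; the first or second part of a link, determined by a sequence of predecessors; or a source in $T$, determined by its base. By induction on $\xi < \omega_1$, there are at most $\nu^{\aleph_0} = \nu$ elements of rank $\xi$. So there are at most $\nu \cdot \aleph_1 = \nu$ elements.
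\end{proof}

The remaining halves can be absorbed, provided that there are enough whole generators.

\begin{lem}\label{absorb}
Let $\lambda$ be uncountable. If $M$ has an orientation with $\lambda$ sources, of which $\lambda$ are in $G$, then $M \cong F(\lambda)$.
\end{lem}
\begin{proof}
List the sources in $T$ as $\seq{t_\alpha : \alpha < \eta}$, with $\eta \le \lambda$. By recursion on $\alpha$, choose pairwise distinct sources $x_{\alpha,k} \in G$, for $k < \omega$, such that
\begin{equation}\label{fresh}
x_{\alpha,k} \notin \src(t_\beta) \quad \text{for all } \beta \le \alpha.
\end{equation}
This is possible because fewer than $\lambda$ elements are excluded at each stage. Put
$$u_{\alpha,k} := l(x_{\alpha,k}, b(t_\alpha)), \qquad v_{\alpha,k} := r(x_{\alpha,k}, b(t_\alpha)), \qquad v_{\alpha,-1} := t_\alpha.$$
The links $(u_{\alpha,k}, v_{\alpha,k})$ are down, because their tops are sources. By (O1) and (O2), all the elements $t_\alpha$, $u_{\alpha,k}$, $v_{\alpha,k}$ (for $k \ge 0$) are therefore distinct. The links $(v_{\alpha,k-1}, u_{\alpha,k})$ are up, because $u_{\alpha,k}$ is already produced by another link. Let $y_{\alpha,k}$ be the top of $(v_{\alpha,k-1}, u_{\alpha,k})$.

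Reverse the direction of all the links of these two kinds. Now $x_{\alpha,k}$ is produced by $(u_{\alpha,k}, v_{\alpha,k})$, the elements $v_{\alpha,k-1}$ and $u_{\alpha,k}$ are produced by $(v_{\alpha,k-1}, u_{\alpha,k})$, and $y_{\alpha,k}$ is a source. Nothing else changes. So (O1) and (O2) hold, and all sources are in $G$.

Suppose that the new relation $\prec$ has an infinite descending chain. It cannot visit any $y_{\alpha,k}$, since these are minimal. The old relation is well-founded, so the chain must infinitely often take a new step, and such a step goes from some $x_{\alpha,k}$ to $u_{\alpha,k}$ or $v_{\alpha,k}$. The following step must go to an entry of $b(t_\alpha)$. From there the chain takes old steps until its next new step, which starts at some $x_{\alpha',k'}$. Thus $x_{\alpha',k'} \in \src(t_\alpha)$ in the old orientation, and $\alpha' < \alpha$ by (\ref{fresh}). We obtain an infinite descending sequence of ordinals, which is impossible.

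So (O3) holds. The new orientation has $\lambda$ sources by Lemma \ref{closed}, and Lemma \ref{exist} applies.
\end{proof}

On the other hand, halves of different kinds cannot be combined.

\begin{lem}\label{rigid}
Let $\rho$ be infinite, and let $O$ be a reduced orientation of $M$ with at most $\rho$ sources in $G$. Then any orientation $O'$ of $M$ has at most $\rho$ sources in $G$. If $O'$ is also reduced, then the sets of sources of $O$ and $O'$ differ in at most $\rho$ elements.
\end{lem}
\begin{proof}
We use primes for notions defined from $O'$. Let $I_0$ be the set of $O$-sources in $G$, and put
$$I_n' := \bigcup_{s \in I_n} \src'(s), \qquad I_{n+1} := I_n \cup \bigcup_{s \in I_n'} \src(s).$$
The sets $I := \bigcup_n I_n$ and $I' := \bigcup_n I_n'$ have size at most $\rho$, and are closed for $O$ and $O'$ respectively. By Lemma \ref{closed} they generate the same substructure $A$. It is downward closed for both orientations, and the sources that it contains are $I$ and $I'$ respectively. Call a link \emph{outer} if at least one of its parts is outside $A$.

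We claim that every outer link that is up for $O$ is up for $O'$. If not, choose a counterexample $e$ whose top $x$ has least $O$-rank. Since $e$ is down for $O'$, its parts are distinct. They are both outside $A$, for if one were in $A$, then the top and the base would be in $A$, and hence so would the other part. Since $O$ is reduced, one of the parts, say $w$, is not an $O$-source. So $w$ is produced in $O$ by a down link $e_1 \ne e$. Let $x_1$ be the top of $e_1$.

In $O'$, the element $w$ is produced by $e$, so $e_1$ is up and produces $x_1$. In particular $w \prec' x_1$, so $x_1 \notin A$. As $A$ contains all $O$-sources in $G$, the element $x_1$ is produced in $O$ by an up link $e_2 \ne e_1$. This link is outer, since its top is outside $A$. It is down for $O'$, since there $x_1$ is produced by $e_1$. So $e_2$ is a counterexample with top $x_1 \prec w \prec x$, contradicting minimality. This proves the claim.

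Every element of $G \setminus A$ is the top of an outer link that is up for $O$, and so by the claim it is not an $O'$-source. Thus all $O'$-sources in $G$ lie in $A$, and there are at most $\rho$ of them. If $O'$ is reduced, the claim now also holds with $O$ and $O'$ exchanged. The two orientations then agree on outer links, so they have the same sources outside $A$.
\end{proof}

We obtain the second main result.

\begin{thm}\label{main-2}
Let $\kappa$ be a regular $\omega_1$-strongly compact cardinal. Then $\K_2$ is a $\kappa$-universal class in a countable vocabulary. Let $\lambda > \kappa$.
\begin{enumerate}
\item If $\rho^{\aleph_0} < \lambda$ for all $\rho < \lambda$, then $\K_2$ is categorical in internal size $\lambda$.
\item If $\rho < \lambda \le \rho^{\aleph_0}$ for some infinite $\rho$, then $\K_2$ has at least two nonisomorphic models of internal size $\lambda$. If also $2^\rho < 2^\lambda$, then it has at least $2^\lambda$.
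\end{enumerate}
\end{thm}
\begin{proof}
We use Lemmas \ref{univ-2} and \ref{size}. In both cases $F(\lambda)$ has internal size $\lambda$, by Lemma \ref{closed}.

(1) Let $\gen(M) = \lambda$. By Lemma \ref{reduce}, $M$ has a reduced orientation, and by Lemma \ref{closed} it has $\lambda$ sources. If $\rho$ of them are in $G$, then $\lambda \le (\rho+2)^{\aleph_0}$ by Lemma \ref{reduce}. Hence $\rho = \lambda$, and $M \cong F(\lambda)$ by Lemma \ref{absorb}.

(2) Fix a set $\ca^*$ of $\lambda$-many $\omega$-sequences from the $G$-part of $F(\rho)$. For each $\ca \subseteq \ca^*$ of size $\lambda$, the algebra $F(\rho,\ca)$ has internal size $\lambda$. By Lemma \ref{rigid}, none of its orientations has more than $\rho$ sources in $G$. So it is not isomorphic to $F(\lambda)$.

To count these models, fix such a set $\cb \subseteq \ca^*$ and suppose that $h : F(\rho,\ca) \cong F(\rho,\cb)$. By Lemma \ref{rigid}, $h$ matches up the sources of the two sides with at most $\rho$ exceptions. Hence $\ca$ differs from $\{\ba \in \ca^* \mid h(\ba) \in \cb\}$ in at most $\rho$ elements. The latter set depends only on the values of $h$ at the $\rho$ generators of $F(\rho)$. By Lemma \ref{reduce}, there are at most $(\rho^{\aleph_0})^\rho = 2^\rho$ possibilities for these values. There are at most $\lambda^\rho = 2^\rho$ possibilities for the exceptional elements. So each isomorphism type arises from at most $2^\rho$ of the $2^\lambda$ sets $\ca$, and if $2^\rho < 2^\lambda$ there are $2^\lambda$ types.
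\end{proof}

\begin{remark}
If $\rho > \kappa$ is a strong limit of countable cofinality, then $\K_2$ is categorical in internal size $\rho$. In internal size $\lambda = \rho^{\aleph_0} = 2^\rho$ it has $2^\lambda$ models, the largest number possible, and in internal size $\lambda^+$ it is categorical again.

Moreover, the singular cardinal hypothesis holds above an $\omega_1$-strongly compact cardinal \cite[4.2]{BM14}. So for all sufficiently large $\lambda$, the class $\K_2$ is categorical in internal size $\lambda$ if and only if $\lambda$ is not the successor of a cardinal of countable cofinality.
\end{remark}

\subsection{Summary}

Let $\EC(\mu)$ be the statement that every $\mu$-universal class categorical in a proper class of internal sizes is categorical in all sufficiently large internal sizes. This is the weakest of the usual formulations of eventual categoricity. By Fact \ref{equiv}, it can equally be read as a statement about locally $\mu$-multipresentable categories whose morphisms are monomorphisms. A $\mu$-universal class is $\mu'$-universal for every regular $\mu' \ge \mu$, so we have:

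\begin{enumerate}
\item $\EC(\aleph_0)$ is a theorem of ZFC \cite{Vas17b}.
\item Under PID, $\EC(\mu)$ fails for every regular $\mu \ge \aleph_2$ (Theorem \ref{main-1}).
\item If $\kappa$ is $\omega_1$-strongly compact, then $\EC(\mu)$ fails for every regular $\mu \ge \kappa$. It fails even if its conclusion is restricted to limit cardinals (Theorem \ref{main-1}) or to successor cardinals (Theorem \ref{main-2}).
\end{enumerate}

The same classes are counterexamples at the higher levels of the hierarchy of \cite{LRV19a}: the locally polypresentable categories, or $\mu$-AECs admitting intersections, and the accessible categories.

Remark \ref{square} shows that $\K_1$ cannot settle the first of the following questions. Both of our classes are compatible with a positive answer to the second.

\begin{question}
Is $\EC(\aleph_1)$ a theorem of ZFC? Does $V = L$ imply $\EC(\mu)$ for every $\mu$?
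\end{question}

\begin{question}
Suppose that a $\mu$-universal class is categorical in a proper class of internal sizes. Must it be categorical in every sufficiently large regular $\lambda$ such that $\rho^{<\mu} < \lambda$ for all $\rho < \lambda$?
\end{question}

\begin{thebibliography}{BGL+16}

\bibitem[AR94]{AR94} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem[Bas63]{Bas63} H. Bass, \emph{Big projective modules are free}, Illinois J. Math. \textbf{7} (1963), 24--31.

\bibitem[BGL+16]{BGL16} W. Boney, R. Grossberg, M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{$\mu$-abstract elementary classes and other generalizations}, J. Pure Appl. Algebra \textbf{220} (2016), 3048--3066.

\bibitem[BM14]{BM14} J. Bagaria and M. Magidor, \emph{On $\omega_1$-strongly compact cardinals}, J. Symb. Log. \textbf{79} (2014), 266--278.

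\bibitem[BR12]{BR12} T. Beke and J. Rosick\'y, \emph{Abstract elementary classes and accessible categories}, Ann. Pure Appl. Logic \textbf{163} (2012), 2008--2017.

\bibitem[BTR17]{BTR17} A. Brooke-Taylor and J. Rosick\'y, \emph{Accessible images revisited}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1317--1327.

\bibitem[Die80]{Die80} Y. Diers, \emph{Cat\'egories localement multipr\'esentables}, Arch. Math. \textbf{34} (1980), 344--356.

\bibitem[Esp]{Esp} C. Esp\'indola, \emph{A proof of Shelah's eventual categoricity conjecture and an extension to accessible categories with directed colimits}, preprint, arXiv:1906.09169.

\bibitem[HK18]{HK18} T. Hyttinen and K. Kangas, \emph{Categoricity and universal classes}, Math. Log. Q. \textbf{64} (2018), 464--477.

\bibitem[HP21]{HP21} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, Ann. Pure Appl. Logic \textbf{172} (2021), arXiv:1811.03351.

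\bibitem[JT61]{JT61} B. J\'onsson and A. Tarski, \emph{On two properties of free algebras}, Math. Scand. \textbf{9} (1961), 95--101.

\bibitem[Kec95]{Kec95} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[LRV19a]{LRV19a} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Universal abstract elementary classes and locally multipresentable categories}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1283--1298.

\bibitem[LRV19b]{LRV19b} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Internal sizes in $\mu$-abstract elementary classes}, J. Pure Appl. Algebra \textbf{223} (2019), 4560--4582.

\bibitem[LRV20]{LRV20} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Sizes and filtrations in accessible categories}, Israel J. Math. \textbf{238} (2020), 243--278.

\bibitem[MP89]{MP89} M. Makkai and R. Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemp. Math., vol. 104, American Mathematical Society, 1989.

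\bibitem[Ope26]{Ope26} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[R{\o}r03]{Ror03} M. R{\o}rdam, \emph{A simple $C^*$-algebra with a finite and an infinite projection}, Acta Math. \textbf{191} (2003), 109--142.

\bibitem[She]{She} S. Shelah, \emph{Model theory for a compact cardinal}, arXiv:1303.5247.

\bibitem[Sie65]{Sie65} L. C. Siebenmann, \emph{A characterization of free projective planes}, Pacific J. Math. \textbf{15} (1965), 293--298.

\bibitem[SV24]{SV24} S. Shelah and S. Vasey, \emph{Categoricity and multidimensional diagrams}, J. Eur. Math. Soc. \textbf{26} (2024), 2301--2372.

\bibitem[Tod00]{Tod00} S. Todor\v{c}evi\'c, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. \textbf{166} (2000), 251--267.

\bibitem[Tod07]{Tod07} S. Todor\v{c}evi\'c, \emph{Walks on ordinals and their characteristics}, Progr. Math., vol. 263, Birkh\"auser, 2007.

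\bibitem[Vas17a]{Vas17a} S. Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part I}, Ann. Pure Appl. Logic \textbf{168} (2017), 1609--1642.

\bibitem[Vas17b]{Vas17b} S. Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part II}, Selecta Math. \textbf{23} (2017), 1469--1506.

\end{thebibliography}

\end{document}
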